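\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Optimal Constants for Approximation with Bounded Denominator]
{Optimal Constants for Simultaneous Diophantine Approximation with Bounded
Denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aliev and Gruber bounded the optimal constant in the approximation problem of
Jurkat and Kratz from below by the reciprocal of a critical determinant. We
give an exact formula for this constant for every bounded star body and compare
it, with best possible factors, to the critical determinant of a cylinder. For
star bodies the earlier bound can be too small by an arbitrarily large factor.
For norms, once the anomaly is included, it is correct up to a factor which is
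nearly linear in the dimension (linear by a recent flatness theorem). A joint
approximation theorem for lattices then gives the optimal constant for the
decomposition of an integer vector into two shorter ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$ and let $K$ be a bounded star body in $\R^k$ with distance function
$g$. For $x\in\R^k$, $Q>0$ and $i=1,\dots,k$ let $\lambda_i=\lambda_i(x,Q)$ be
the least $\lambda\ge0$ such that the system
$$g(qx-p)\le\lambda,\qquad |q|\le Q$$
has $i$ linearly independent solutions $(p,q)\in\Z^k\times\Z$. These minima go
back to Jurkat \cite{J} and Kratz \cite{K1}. The problem is to find
$$c(k,g)=\sup_{x,Q}\,Q\,\lambda_1\cdots\lambda_k .$$
We assume that $g$ is even, since passing to $\min\{g(y),g(-y)\}$ changes none of
the quantities considered.

Kratz \cite{K2} showed that $c(2,\|\cdot\|_2)=2/\sqrt3$. Aliev and Gruber
\cite{AG} proved the general estimate
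\begin{equation}\label{AG}
c(k,g)\ge\frac1{\Delta(K)},
\end{equation}
where $\Delta$ is the critical determinant. In particular
$c(k,\|\cdot\|_2)\ge\gamma_k^{k/2}$, with Hermite's constant $\gamma_k$. They also
showed that the lattices arising from rational $x$ come arbitrarily close to the
supremum
$$C(K)=\sup_\Lambda
\frac{\lambda_1(K,\Lambda)\cdots\lambda_k(K,\Lambda)}{\det\Lambda}
=\frac{\alpha(K)}{\Delta(K)}$$
over all lattices $\Lambda\subset\R^k$. Here $\alpha(K)$ is the anomaly of $K$,
and $1\le\alpha(K)\le2^{(k-1)/2}$ by a theorem of Rogers \cite{R} and Chabauty
\cite{Ch}.

Aliev and Henk \cite{AH} proved $c(k,g)\le2^k/\vol(K)$ for norms, and equality in
\eqref{AG} for planar norms. For the Euclidean norm they bounded $c(k,g)$ by
means of the sphere packing density. This gives equality in \eqref{AG} when a
densest sphere packing is a lattice packing, as for $k=2,3,8,24$. For norms in
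general, their upper bound can exceed \eqref{AG} by a factor exponential in $k$.

We first replace \eqref{AG} by an identity. Write the points of $\R^{k+1}$ as
$(y,t)$ with $y\in\R^k$, and put $I=[-1,1]$. For a lattice $L\subset\R^{k+1}$ and
$i=1,\dots,k$ let $\mu_i(L)$ be the least $\mu\ge0$ such that $\mu K\times I$
contains $i$ linearly independent points of $L$. Let
$$\Gamma(K)=\sup_L\frac{\mu_1(L)\cdots\mu_k(L)}{\det L}.$$

\begin{theorem}\label{exact}
For every bounded star body $K$ we have $c(k,g)=\Gamma(K)$. More precisely:
\begin{itemize}
\item[\rm(i)] $(\lfloor Q\rfloor+1)\lambda_1\cdots\lambda_k\le\Gamma(K)$ for all
$x$ and $Q$;
\item[\rm(ii)]
$\lim\limits_{Q\to\infty}\sup\limits_{x\in J}Q\lambda_1\cdots\lambda_k=\Gamma(K)$
for every non-empty open $J\subset\R^k$;
\item[\rm(iii)]
$\limsup\limits_{Q\to\infty}Q\lambda_1\cdots\lambda_k=\Gamma(K)$ for almost all
$x\in\R^k$.
\end{itemize}
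\end{theorem}

The proof uses the Dani correspondence. For norms and the first minimum alone,
this method gives $\limsup Q\lambda_1^k=1/\Delta(K\times I)$ almost everywhere,
as Kleinbock and Rao showed \cite{KR1,KR2}. The next three theorems compare
$\Gamma(K)$ with the classical invariants. Note that
$\Delta(K\times I)\le\Delta(K)$.

\begin{theorem}\label{star}
For every bounded star body $K$,
\begin{equation}\label{two}
\max\left\{\frac{\alpha(K)}{\Delta(K)},\frac1{\Delta(K\times I)}\right\}
\le c(k,g)\le\frac{2^{(k-1)/2}}{\Delta(K\times I)}.
\end{equation}
Moreover, in every dimension $k\ge2$:
\begin{itemize}
\item[\rm(i)] the factor $2^{(k-1)/2}$ cannot be replaced by a smaller one;
\item[\rm(ii)] the quotient $c(k,g)/C(K)$, and hence $c(k,g)\Delta(K)$, is
unbounded as $K$ ranges over the bounded star bodies.
\end{itemize}
\end{theorem}

Thus $\Delta(K\times I)$ determines $c(k,g)$ up to a factor depending only on
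$k$, while $\Delta(K)$ does not. The examples for (ii) extend to all dimensions
the observation of Davenport and Rogers \cite{DR} that the cylinder over a
planar star domain can have a much smaller critical determinant than its base.

Convexity rules out such examples. Let $\phi_d$ be the supremum of the lattice
widths of centrally symmetric convex bodies in $\R^d$, with arbitrary centre,
which have no lattice point in their interior. Banaszczyk \cite{Ba} proved
$\phi_d=O(d\log d)$, and a recent preprint of Wang and Xue
\cite[Theorem 1.1]{WX} gives $\phi_d=d$.

\begin{theorem}\label{norm}
If $g$ is a norm, then
$$\frac{\alpha(K)}{\Delta(K)}\le c(k,g)\le
2\phi_{k+1}\,\frac{\alpha(K)}{\Delta(K)}.$$
\end{theorem}

So the two bounds differ by a factor $O(k\log k)$, and by $2(k+1)$ if \cite{WX}
is used. For the Euclidean unit ball $B^k$ the cylinder bound in \eqref{two} is
an equality.

\begin{theorem}\label{ball}
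We have $c(k,\|\cdot\|_2)=1/\Delta(B^k\times I)$ and
$$\gamma_k^{k/2}\le c(k,\|\cdot\|_2)\le\gamma_{k+1}^{(k+1)/2}
\le\gamma_{k+1}\,\gamma_k^{k/2}.$$
\end{theorem}

We do not determine the best factor in Theorem \ref{norm}, nor do we decide
whether $c(k,\|\cdot\|_2)=\gamma_k^{k/2}$ for all $k$. For $k=23$ this equality
would require a lattice sphere packing denser than the laminated one; see the
remark in Section \ref{secball}.

The proof of \eqref{AG} in \cite{AG} rests on approximating a given lattice by
projections of $\Z^{k+1}$ along integer vectors $n$. We show that one can
prescribe at the same time the lattices in any finite number of rational planes
through $n$. For $z\in\Z^k$ and vectors $b_1,\dots,b_k$ write
$b(z)=z_1b_1+\dots+z_kb_k$, and similarly $m(z)$. Convergence of lattices means
convergence of suitable bases.

\begin{theorem}\label{joint}
Let $b_1,\dots,b_k,a$ be a basis of $\R^{k+1}$ of determinant $1$, and let $Z$ be
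a finite set of non-zero, pairwise non-proportional vectors of $\Z^k$. For each
$z\in Z$ let $P_z$ be any lattice in the plane spanned by $b(z)$ and $a$ which
has the same determinant as $\Z b(z)+\Z a$. Then there are bases
$m_1,\dots,m_k,n$ of $\Z^{k+1}$ and vectors $x\in\R^k$, depending on $Q$, such
that as $Q\to\infty$
\begin{equation}\label{conv1}
Q^{-1}n\to a,\qquad Q^{1/k}(m_j-x_jn)\to b_j\quad(j=1,\dots,k),
\end{equation}
\begin{equation}\label{conv2}
Q^{-\frac{k-1}{2k}}\bigl(\Z m(z)+\Z n\bigr)\to P_z\quad(z\in Z).
\end{equation}
\end{theorem}

Part \eqref{conv1} alone contains the qualitative form of
\cite[Theorem 1.1]{AG}. The distribution of the projected lattices is also well
understood; see Marklof \cite{M} and Einsiedler, Mozes, Shah and Shapira
\cite{EMSS}. The new point is \eqref{conv2}.

We apply it to the decomposition of integer vectors. For a norm $\|\cdot\|$ on
$\R^{k+1}$ and $n\in\Z^{k+1}\setminus\{o\}$ put
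$$D_{\|\cdot\|}(n)=\inf\frac{\|p\|\,\|q\|}{\|n\|^{1-1/k}},$$
the infimum being over linearly independent $p,q\in\Z^{k+1}$ with
$n\in\Z p+\Z q$. For the supremum norm $h$, the number $\sup_nD_h(n)$ is denoted
by $c_0(k+1,2,1)$. Cha{\l}adus and Schinzel \cite{CS} found
$c_0(3,2,1)=2/\sqrt3$, and Aliev \cite{A} proved
\begin{equation}\label{Aliev}
c_0(k+1,2,1)\le\frac2{(k+1)^{1/k}}.
\end{equation}
For $k\ge3$ the lower bound in \cite{AG} is half of this. We close the gap, and
we also settle the Euclidean case, which was studied by Aliev, Schinzel and
Schmidt \cite{ASS}.

\begin{theorem}\label{decomp}
For every $k\ge2$,
$$c_0(k+1,2,1)=\limsup_{h(n)\to\infty}D_h(n)=\frac2{(k+1)^{1/k}}$$
and
$$\sup_nD_{\|\cdot\|_2}(n)=\limsup_{h(n)\to\infty}D_{\|\cdot\|_2}(n)
=\frac2{\sqrt3}\,\gamma_k^{1/2}.$$
\end{theorem}

\section{The Lattice $L(x,Q)$ and its Constrained Minima}\label{prelim}

For $v=(y,t)$ write $\pi(v)=y$ and $t(v)=t$. For a lattice
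$L\subset\R^d\times\R$ let
$$\Sigma(L)=\{v\in L:|t(v)|<1\}.$$
Exactly one of the following holds.
\begin{itemize}
\item[(A)] $\Sigma(L)$ contains a point with $t\ne0$. Any point of $L$ can be
moved into $\Sigma(L)$ by adding a multiple of this point, so $\Sigma(L)$
generates $L$.
\item[(B)] $t(L)=\tau\Z$ with $\tau\ge1$, and $\Sigma(L)=L\cap\{t=0\}$ is a
$d$-dimensional lattice.
\end{itemize}
In both cases $\pi(\Sigma(L))$ spans $\R^d$. In particular the minima $\mu_i(L)$
are finite.

\begin{lemma}\label{flag}
{\rm(i)} The functions $\mu_i$ are lower semicontinuous.

{\rm(ii)} Each lattice $L\subset\R^{k+1}$ has a basis $v_1,\dots,v_{k+1}$ such
that, with $W_i$ the span of $v_1,\dots,v_i$, for $i=1,\dots,k$
\begin{equation}\label{F}
v\in L\setminus W_{i-1},\ |t(v)|\le1\quad\text{imply}\quad
g(\pi(v))\ge\mu_i(L).
\end{equation}
Moreover $|t(v_1)|\le1$ and $g(\pi(v_1))=\mu_1(L)$.
\end{lemma}

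\begin{proof}
(i) Let $A_j$ be matrices tending to the identity, with $\mu_i(A_jL)\le\mu$. For
each $j$ choose $i$ independent points of $L$ which $A_j$ maps into the compact
set $\mu K\times I$. These points stay bounded, so the same choice occurs
infinitely often. Hence $\mu_i(L)\le\mu$.

(ii) Choose successively $u_i\in L$, outside the span of $u_1,\dots,u_{i-1}$,
with $|t(u_i)|\le1$ and $g(\pi(u_i))$ minimal. Then $g(\pi(u_i))=\mu_i(L)$, and
$u_1$ may be taken primitive. Take a basis with $v_1=u_1$ which is adapted to the
flag spanned by the $u_i$.
\end{proof}

Let $X_{d+1}$ be the space of lattices of determinant $1$ in $\R^{d+1}$, with its
invariant probability measure $\nu_{d+1}$. This measure is positive on non-empty
open sets. For $d\ge1$, $x\in\R^d$ and $Q>0$ put
$$L(x,Q)=\bigl\{\bigl(Q^{1/d}(p-qx),\,q/Q\bigr):(p,q)\in\Z^d\times\Z\bigr\}
\in X_{d+1}.$$
This lattice depends only on $x$ modulo $\Z^d$. For $d=k$ the definitions give
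\begin{equation}\label{dani}
Q\,\lambda_1(x,Q)\cdots\lambda_k(x,Q)=\mu_1(L(x,Q))\cdots\mu_k(L(x,Q)).
\end{equation}
We use two standard facts.
\begin{itemize}
\item[(E)] If $x$ is uniformly distributed in a box in $\R^d$, the distribution
of $L(x,Q)$ converges weakly to $\nu_{d+1}$ as $Q\to\infty$. This is the
equidistribution of expanding horospheres, see \cite[Proposition 2.2.1]{KM}.
\item[(M)] For $r\in\R^d\setminus\{o\}$ the shear $(y,t)\mapsto(y+tr,t)$ is a
mixing transformation of $(X_{d+1},\nu_{d+1})$, by the Howe--Moore theorem
\cite{HM}.
\end{itemize}

\section{Proof of Theorem \ref{exact}}

By \eqref{dani}, $Q\lambda_1\cdots\lambda_k\le\Gamma(K)$. The $\lambda_i$ do not
change when $Q$ increases towards $\lfloor Q\rfloor+1$. This gives (i).

Let $\gamma<\Gamma(K)$. The quotient defining $\Gamma(K)$ is invariant under
dilations of the $y$-coordinates. Hence
$$O=\{L\in X_{k+1}:\mu_1(L)\cdots\mu_k(L)>\gamma\}$$
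is non-empty, and it is open by Lemma \ref{flag}. By (E), for every box $J$,
$$\liminf_{Q\to\infty}\vol\{x\in J:L(x,Q)\in O\}\ge\nu_{k+1}(O)\vol(J)>0 .$$
Together with \eqref{dani} this proves (ii), and so $c(k,g)=\Gamma(K)$.

The same inequality shows that the set of $x$ with $L(x,Q)\in O$ for infinitely
many integers $Q$ fills at least the proportion $\nu_{k+1}(O)$ of every box. Its
complement therefore has no point of density and is a null set. Letting $\gamma$
tend to $\Gamma(K)$ along a sequence, we obtain (iii).

\section{Proof of Theorem \ref{star}}

\subsection*{The inequalities}
Let $\tau>1$. For a lattice $\Lambda\subset\R^k$ we have
$\mu_i(\Lambda\times\tau\Z)=\lambda_i(K,\Lambda)$. If $L$ is admissible for
$K\times I$, then multiplying its last coordinate by $\tau$ gives a lattice with
$\mu_1\ge1$. As $\tau\to1$ we obtain the two lower bounds in \eqref{two}.

For the upper bound we adapt the argument of Rogers and Chabauty. Let $L$ be a
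lattice with minima $0<\mu_1\le\dots\le\mu_k$, and take a basis as in Lemma
\ref{flag}. Fix $\theta\in(\mu_k/2,\mu_k]$. For $i\le k$ let $M_i$ be the power
of $2$ with $\theta\le M_i\mu_i<2\theta$, and put $M_{k+1}=1$. The $M_i$ are
integers, $M_k=1$, and $M_{i+1}$ divides $M_i$. Let $L'$ be the lattice with
basis $M_1v_1,\dots,M_{k+1}v_{k+1}$.

If $v\in L'$ lies in $W_i\setminus W_{i-1}$ and $|t(v)|\le1$, then
$v/M_i\in L\setminus W_{i-1}$. By \eqref{F},
$g(\pi(v))\ge M_i\mu_{\min(i,k)}\ge\theta$. So $L'$ is admissible for
$\theta K\times I$, and therefore
$$\frac{\mu_1\cdots\mu_k}{\det L}\,\Delta(K\times I)
\le\prod_{i=1}^k\frac{M_i\mu_i}{\theta}.$$
Put $\xi_i=\log_2\mu_i$ and choose $\theta$ with $\log_2\theta\equiv\xi_j$ modulo
$1$. The binary logarithm of the right side is then the sum of fractional parts
$\sum_i\{\xi_i-\xi_j\}$. Since $\{\xi\}+\{-\xi\}\le1$, the total of these sums
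over $j=1,\dots,k$ is at most $k(k-1)/2$. Hence some $j$ gives at most
$(k-1)/2$, which proves \eqref{two}.

\subsection*{Star bodies with slits}
Our examples are large balls with thin radial slits, a device familiar from the
work on the anomaly and on cylinders cited above. Let $S=-S$ be a non-empty
subset of $\R^k\setminus\{o\}$ which meets each bounded set in finitely many
points. Put $R(S)=\{\theta s:s\in S,\ \theta\ge1\}$.

\begin{lemma}\label{slit}
There are bounded star bodies $K_1\subset K_2\subset\cdots$, whose interiors do
not meet $S$, with the following properties.
\begin{itemize}
\item[\rm(i)] If $\Delta(K_j)$ is bounded, then some lattice
$\Lambda\subset\R^k$ satisfies $\Lambda\setminus\{o\}\subset R(S)$.
\item[\rm(ii)] If $\Delta(K_j\times I)\le D$ for all $j$, then some lattice
$L\subset\R^{k+1}$ with $\det L\le D$ satisfies
$\pi(\Sigma(L)\setminus\{o\})\subset R(S)$.
\end{itemize}
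\end{lemma}

\begin{proof}
Write $|\cdot|$ for the Euclidean norm. Let $K_j$ have the radial function
$$u\mapsto\min\Bigl\{j,\ \inf_{s\in S}\bigl(|s|+j\,\bigl|u-s/|s|\bigr|\bigr)
\Bigr\},\qquad|u|=1 .$$
This function is positive, even and continuous, and it does not decrease with
$j$. The union of the interiors of the $K_j$ is $\R^k\setminus R(S)$. Under the
hypothesis of (i) or (ii), Mahler's selection theorem gives a convergent
subsequence of critical lattices. The limit is admissible for every $K_j$, or for
every $K_j\times I$, respectively.
\end{proof}

\subsection*{Proof of (i)}
For $z\in\Z^k\setminus\{o\}$ let $i(z)$ be the index of the last non-zero
coordinate, and take
$$S=\{2^{-(i(z)-1)/k}z:z\in\Z^k\setminus\{o\}\}.$$
Then $\lambda_i(K_j,\Z^k)\ge2^{(i-1)/k}$, so that
$\Gamma(K_j)\ge C(K_j)\ge2^{(k-1)/2}$. By Lemma \ref{slit}, the following lemma
gives $\lim\Delta(K_j\times I)\ge1$ and so proves (i).

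\begin{lemma}
For this $S$, if $\pi(\Sigma(L)\setminus\{o\})\subset R(S)$, then $\det L\ge1$.
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma(L)$. In case (B) we may replace $L$ by
$\Sigma+\Z(o,1)$, which keeps $\Sigma$ and does not increase the determinant.

\emph{Step 1.} Let $v,v'\in\Sigma$ have independent projections. One of the
points $v\pm v'$ lies in $\Sigma$. So $\pi(v)$, $\pi(v')$ and one of
$\pi(v)\pm\pi(v')$ are real multiples of rational vectors. This forces $\pi(v)$
and $\pi(v')$ to lie in the same set $\theta\Q^k$, $\theta>0$. Since
$\pi(\Sigma)$ spans $\R^k$ and $k\ge2$, one $\theta$ serves for all of $\Sigma$.
Thus $\pi(L)\subset\theta\Q^k$ is a lattice, and the kernel of $\pi$ in $L$ is
generated by a vector $(o,\tau)$.

Let $V_i=\R^i\times\{o\}\subset\R^k$. Then $L_i=L\cap(V_i\times\R)$ is a lattice
in $V_i\times\R$. Let $G_i$ be the group generated by $\Sigma\cap L_i$. According
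as $L_i$ is of type (A) or (B), $G_i$ equals $L_i$ or $L_i\cap\{t=0\}$.

Let $\delta_1$ be the least value of $|\pi(v)|$ for non-zero
$v\in\Sigma\cap L_1$. For $i\ge2$ let $\delta_i$ be the largest real number with
$\pi(G_i)\subset\delta_i\Z^k$. All quotients $\delta_i/\delta_{i+1}$ are positive
integers.

\emph{Step 2: $\det L_i\ge\delta_1\cdots\delta_i$.} For $i=1$ this is Minkowski's
theorem for the rectangle $(-\delta_1,\delta_1)\times(-1,1)$. Let $i\ge2$. If
$G_i=L_i$, then the $i$th coordinates of the points of $L_i$ are multiples of
$\delta_i$, so $\det L_i\ge\delta_i\det L_{i-1}$. Otherwise $L_1,\dots,L_i$ are
all of type (B). Then $G_j=G_i\cap L_j$ for $j\le i$, and
$\det L_i\ge\det G_i\ge\delta_1\cdots\delta_i$.

\emph{Step 3: $\delta_i\ge2^{-(i-1)/k}$.} This is clear for $i=1$. For $i\ge2$
consider $\psi=\delta_i^{-1}\pi:G_i\to\Z^i$. By the definition of $S$ it suffices
to find $v\in\Sigma\cap G_i$ such that $\psi(v)$ is primitive and not in
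$V_{i-1}$.

Put $F=G_i\cap\{t=0\}$ if $t(G_i)$ is discrete, and $F=G_i$ otherwise. Then
$\psi(F)$ spans $V_i$, and there is a non-zero $u\in\Sigma\cap G_i$ with
$G_i=F+\Z u$. We have $\psi(u)\ne o$, because $o\notin R(S)$. By the maximality
of $\delta_i$, no prime dividing $\psi(u)$ divides all vectors of $\psi(F)$. By
the Chinese remainder theorem there is a coset of a subgroup of finite index in
$F$ on which $\psi$ is divisible by none of these primes. Such a coset is not
covered by finitely many subgroups of smaller rank. So it contains a point $w$
with
$$\psi(w)\notin V_{i-1}\cup\R\psi(u),$$
and with $t(w)\notin\Q\tau$ if $t(G_i)$ is not discrete.

A prime dividing $\psi(u+rw)$, $r\in\Z$, divides all $2\times2$ minors of the
independent vectors $\psi(u),\psi(w)$. There are finitely many such primes. Each
divides $\psi(u+rw)$ for at most one residue class of $r$, since it does not
divide both $\psi(u)$ and $\psi(w)$. Hence $\psi(u+rw)$ is primitive and outside
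$V_{i-1}$ for all large $r$ in some arithmetic progression. If $t(G_i)$ is
discrete, then $u+rw\in\Sigma$. If not, Kronecker's theorem gives such an $r$ and
an integer $r'$ with $u+rw+r'(o,\tau)\in\Sigma$. This completes Step 3.

Finally let $j$ be the least index with $\delta_j=\delta_k$. Then
$\delta_i\ge2\delta_j$ for $i<j$, and Steps 2 and 3 give
$\det L\ge2^{j-1}\delta_j^k\ge1$.
\end{proof}

\subsection*{Proof of (ii)}
Let $L=A\Z^{k+1}$, where the entries of $A$ are algebraically independent. Then
$t$ is injective on $L$. The coordinates $\omega$ of the vector $(o,1)$ in the
basis $A$ are algebraically independent as well. In particular, $(o,1)$ lies in
no proper subspace spanned by points of $L$.

Apply Lemma \ref{slit} to $S=\pi(\Sigma(L)\setminus\{o\})$. The lattice $L$ is
admissible for each $K_j\times I$, so $\Gamma(K_j)\ge1/\det L$. Since
$C(K_j)\le2^{(k-1)/2}/\Delta(K_j)$, it remains to show that
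$\Delta(K_j)\to\infty$.

Otherwise there is a lattice $\Lambda$ with $\Lambda\setminus\{o\}\subset R(S)$.
Take independent $y,y'\in\Lambda$. Choose $u_\infty$ and $u_0,u_1,u_2,\dots$ in
$\Sigma(L)\setminus\{o\}$ such that $\pi(u_\infty)$ is parallel to $y'$ and
$\pi(u_r)$ is parallel to $y+ry'$. We claim that all $u_r$ lie in the plane $E$
spanned by $u_0$ and $u_\infty$.

If $k\ge3$ and $u_r\notin E$, then $E+\R u_r$ is a proper subspace which projects
onto a plane. It therefore contains $(o,1)$, which is impossible. If $k=2$, put
$[u,u']=\det(\pi(u),\pi(u'))$. For $r\ge2$,
$$[u_0,u_r]\,[u_\infty,u_1]=r\,[u_0,u_1]\,[u_\infty,u_r].$$
Up to a common factor, each bracket $[u,u']$ is the value at $\omega$ of a
non-zero rational linear form, whose kernel is the plane spanned by $u$ and $u'$.
So the relation is a polynomial identity. By unique factorization the two planes
on the left are, in some order, the two planes on the right. For either order,
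$u_0,u_1,u_r,u_\infty$ are coplanar. This proves the claim.

As $\pi$ is injective on $E$, the lines $\R u_r$ tend to $\R u_\infty$. The $u_r$
are distinct lattice points with $|t(u_r)|<1$, so $t(u_r)/|u_r|\to0$. Hence
$t(u_\infty)=0$, contrary to the injectivity of $t$ on $L$.

\section{Proof of Theorem \ref{norm}}

The lower bound is contained in \eqref{two}. For the upper bound let $L$ be a
lattice with minima $0<\mu_1\le\dots\le\mu_k$ and a basis as in Lemma \ref{flag}.
Put $\rho=\mu_k/\mu_1$ and $\phi=\phi_{k+1}$. We shall cut $L$ by a hyperplane
which is almost horizontal and does not contain $v_1$. The first property costs a
factor of order $\rho\phi$ in the determinant. The second regains the factor
$\rho$ in the product of the minima.

Let $g^*$ be the norm dual to $g$. The norms
$$\|(y,t)\|=\max\{g(y)/\mu_1,|t|\},\qquad\|(u,s)\|_*=\mu_1g^*(u)+|s|$$
are dual to each other. We have $\|v\|\ge1$ on $L\setminus\{o\}$ and $\|v_1\|=1$.
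So a $\|\cdot\|_*$-ball of radius $R$ has lattice width $2R$ with respect to the
polar lattice $L^*$. Consequently each point of $\R^{k+1}$ lies within
$\|\cdot\|_*$-distance $\phi/2$ of $L^*$.

Fix $H>\phi$ and put $z=(o,\rho H)$. Choose $e$ with $\|e\|_*=H-\phi/2$ and
$|e\cdot v_1|=H-\phi/2$, with the sign taken so that
$|(z+e)\cdot v_1|\ge H-\phi/2$. Let $w=(u,s)\in L^*$ satisfy
$\|w-z-e\|_*\le\phi/2$. Then
$$|w\cdot v_1|\ge H-\phi>0,\qquad\mu_1g^*(u)+|s-\rho H|\le H .$$
Since $\rho\ge1$, the second inequality gives
\begin{equation}\label{w}
\mu_kg^*(u)\le\rho\bigl(H-|s-\rho H|\bigr)\le s\le2\rho H .
\end{equation}
As $w\ne o$, we have $s>0$.

The lattice $L\cap w^\perp$ has determinant at most $|w|\det L$, and $\pi$
multiplies volumes in $w^\perp$ by $s/|w|$. Thus $\Lambda=\pi(L\cap w^\perp)$ is
a lattice in $\R^k$ with
$$\det\Lambda\le s\det L\le2\rho H\det L .$$
Let $1\le i\le k-1$, and let $v=(y,t)\in L\cap w^\perp$ satisfy
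$g(y)<\mu_{i+1}$. By \eqref{w}, $|t|=|u\cdot y|/s\le1$. So \eqref{F} places $v$
in $W_i\cap w^\perp$. This space has dimension $i-1$, because
$v_1\notin w^\perp$. Hence $\lambda_i(K,\Lambda)\ge\mu_{i+1}$ for $i\le k-1$, and
then also $\lambda_k(K,\Lambda)\ge\mu_k$. It follows that
$$C(K)\ge\frac{\mu_2\cdots\mu_k\cdot\mu_k}{2\rho H\det L}
=\frac{\mu_1\cdots\mu_k}{2H\det L}.$$
Let $H\to\phi$ and apply Theorem \ref{exact}.

\section{Proof of Theorem \ref{ball}}\label{secball}

We use Minkowski's device for the successive minima of a ball, as is done in
\cite{AH}. Let $K=B^k$, and let $L$ be a lattice with $\mu_1>0$ and a basis as in
Lemma \ref{flag}. Choose an orthonormal basis $f_1,\dots,f_k$ of $\R^k$ such that
the span $V_i$ of $f_1,\dots,f_i$ contains $\pi(W_i)$ for each $i\le k$. Define
$A$ by $Af_i=f_i/\mu_i$.

If $(y,t)\in L$ is non-zero and $|t|\le1$, then $y\ne o$, so
$y\in V_i\setminus V_{i-1}$ for some $i$. Then $(y,t)\notin W_{i-1}$, and
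\eqref{F} gives $|Ay|\ge|y|/\mu_i\ge1$. Thus $\{(Ay,t):(y,t)\in L\}$ is admissible
for $B^k\times I$. Its determinant is $\det L/(\mu_1\cdots\mu_k)$. Hence
$\Gamma(B^k)\le1/\Delta(B^k\times I)$, and equality holds by \eqref{two}.

Since $B^{k+1}\subset B^k\times I$, we have
$$\gamma_{k+1}^{-(k+1)/2}\le\Delta(B^k\times I)\le\Delta(B^k)=\gamma_k^{-k/2}.$$
The last inequality of the theorem is Mordell's inequality
$\gamma_{k+1}^{k-1}\le\gamma_k^k$, see \cite{GL}.

\medskip
\noindent{\bf Remark.} Normalize the Leech lattice to have determinant $1$ and
squared minimum $4$, and let $w$ be one of its vectors with $|w|^2=6$. Send a
lattice vector $v$ to $(y,t)$, where $y$ is its projection to $w^\perp$ and
$t=v\cdot w/2$. The image has determinant $\sqrt6/2$. Its non-zero points with
$|t|<1$ have $|v\cdot w|\le1$, and so $|y|^2\ge4-1/6$. Therefore
$$c(23,\|\cdot\|_2)\ge\frac2{\sqrt6}\Bigl(\frac{23}6\Bigr)^{23/2}
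>1.0009\cdot2^{22}.$$
The laminated lattice, which to our knowledge is the densest known in dimension
$23$, gives only $2^{22}$ in \eqref{AG}. The underlying non-lattice packing is
not new. It comes from the antipode construction of Conway and Sloane \cite{CoS};
see \cite{CH}.

\section{Proof of Theorem \ref{joint}}

The following lemma is an instance of the van der Corput induction used for
multiple ergodic averages; compare \cite{Be}.

\begin{lemma}\label{vdc}
Let $U_1,\dots,U_d$ be commuting invertible measure preserving transformations of
a probability space. Let $\mathcal A$ be a sub-$\sigma$-algebra which is
invariant under all $U_i$ and on which each $U_i$ is mixing. If $f,f_1,\dots,f_d$
are bounded real measurable functions, $f$ is $\mathcal A$-measurable and
$f_i\circ U_i=f_i$, then
$$\int ff_1\cdots f_d=\int f\int f_1\cdots f_d .$$
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. We may assume that
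$\int f=0$ and $|f_i|\le1$. Put $F=ff_1\cdots f_{d-1}$. By the invariance of
$f_d$ and the Cauchy--Schwarz inequality,
$$\Bigl|\int Ff_d\Bigr|^2
=\Bigl|\int f_d\cdot\frac1N\sum_{j=1}^NF\circ U_d^j\Bigr|^2
\le\frac1{N^2}\sum_{j,l=1}^N\int(F\circ U_d^j)(F\circ U_d^l).$$
For $i<d$ the function $(f_i\circ U_d^j)(f_i\circ U_d^l)$ is invariant under
$U_i$. By the induction hypothesis, each integral on the right has absolute value
at most $|\int(f\circ U_d^j)(f\circ U_d^l)|$. This tends to $0$ as
$|j-l|\to\infty$, by mixing. Let $N\to\infty$.
\end{proof}

Define $T$ by $T^2=Q^{1+1/k}$, and consider the map
$$\Phi_Q:\R^k/\Z^k\to X_{k+1}\times X_2^Z,\qquad
\Phi_Q(x)=\bigl(L(x,Q),\,(L(z\cdot x,T))_{z\in Z}\bigr).$$

\begin{lemma}\label{equi}
As $Q\to\infty$, the image $\sigma_Q$ of Lebesgue measure under $\Phi_Q$
converges weakly to $\nu_{k+1}\times\nu_2^Z$.
\end{lemma}

\begin{proof}
Let $r\in\R^k$ act on the factor $X_{k+1}$ by the shear $(y,t)\mapsto(y+tr,t)$,
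and on the factor with index $z$ by $(y,t)\mapsto(y+t\,z\cdot r,t)$. By the
choice of $T$, this action sends $\Phi_Q(x)$ to $\Phi_Q(x-Q^{-1-1/k}r)$. So it
preserves $\sigma_Q$.

Each $z\cdot x$ is uniformly distributed modulo $1$. By (E), the marginals of
$\sigma_Q$ therefore converge to $\nu_{k+1}$ and $\nu_2$. Hence any sequence
$Q\to\infty$ has a subsequence along which $\sigma_Q$ converges to a probability
measure $\sigma$. This measure is $\R^k$-invariant and has these marginals. We
must show that it is their product.

For $z\in Z$ choose $r_z\ne o$ orthogonal to $z$ but to no other vector of $Z$.
This is possible because $k\ge2$ and the vectors of $Z$ are pairwise
non-proportional. The action $U_z$ of $r_z$ is trivial on the factor with index
$z$, and by (M) it is mixing on each of the other factors. Lemma \ref{vdc},
applied to all the $U_z$, shows that the factor $X_{k+1}$ is independent of
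$X_2^Z$ under $\sigma$. Applied to the $U_z$ with $z\ne z'$, it shows that the
factor with index $z'$ is independent of the product of the remaining planar
factors. So $\sigma$ is the product measure.
\end{proof}

Let $B$ be the matrix with columns $b_1,\dots,b_k,a$, and let $L_0\in X_{k+1}$ be
the lattice generated by its \emph{rows}. Write
$$P_z=\{t\,b(z)-y\,a:(y,t)\in P_z'\},\qquad P_z'\in X_2 .$$
By Lemma \ref{equi}, each neighbourhood of $(L_0,(P'_z)_{z\in Z})$ meets the
image of $\Phi_Q$ for all large $Q$. So we can choose $x=x(Q)$ with
$$L(x,Q)\to L_0,\qquad L(z\cdot x,T)\to P_z'\quad(z\in Z).$$
Thus there are bases $(p_i,q_i)$, $i=1,\dots,k+1$, of $\Z^{k+1}$ such that
$(Q^{1/k}(p_i-q_ix),q_i/Q)$ tends to the $i$th row of $B$. Let
$m_1,\dots,m_k,n$ be the columns of the unimodular matrix with rows $(p_i,q_i)$.
They form a basis of $\Z^{k+1}$, and
\begin{equation}\label{prime}
a':=Q^{-1}n\to a,\qquad b_j':=Q^{1/k}(m_j-x_jn)\to b_j .
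\end{equation}
This is \eqref{conv1}. For integers $p,q$ we have
\begin{align*}
q\,m(z)-p\,n&=qQ^{-1/k}b'(z)-(p-q\,z\cdot x)\,Q\,a'\\
&=Q^{\frac{k-1}{2k}}\Bigl(\frac qT\,b'(z)-T(p-q\,z\cdot x)\,a'\Bigr).
\end{align*}
Hence the lattice on the left of \eqref{conv2} equals
$\{t\,b'(z)-y\,a':(y,t)\in L(z\cdot x,T)\}$, and this tends to $P_z$.

\section{Proof of Theorem \ref{decomp}}

The upper bound for $h$ is \eqref{Aliev}. We recall the short argument for the
Euclidean upper bound, compare \cite{ASS}. We may assume that $n$ is primitive.
The projection of $\Z^{k+1}$ to $n^\perp$ has determinant $1/|n|$, so it contains
a non-zero vector of length at most $\gamma_k^{1/2}|n|^{-1/k}$. Thus $n$ lies in
a planar sublattice of determinant at most $\gamma_k^{1/2}|n|^{1-1/k}$. For a
reduced basis $p,q$ of this sublattice, $|p||q|$ is at most $2/\sqrt3$ times the
determinant.

The lower bounds follow from the next lemma.

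\begin{lemma}\label{lower}
Let $b_1,\dots,b_k,a$ have determinant $1$, with $\|a\|=1$, and let $\beta>0$.
Suppose that for each primitive $z\in\Z^k$ there is a lattice $P_z$ as in Theorem
\ref{joint} whose non-zero vectors have norm at least $\sqrt\beta$. Then
$\limsup_{h(n)\to\infty}D_{\|\cdot\|}(n)\ge\beta$.
\end{lemma}

\begin{proof}
There is a constant $c_1>0$, depending only on the norm and the given basis, such
that for all $b_j',a'$ close enough to $b_j,a$ and all $z\ne o$,
\begin{equation}\label{large}
\|p\|\,\|q\|\ge c_1|z|\,\frac{|p\wedge q|}{|b'(z)\wedge a'|}
\qquad(p,q\in\R^{k+1}).
\end{equation}
Indeed, $\|p\|\,\|q\|$ is at least a constant multiple of $|p\wedge q|$, and
$|b'(z)\wedge a'|$ is at least a constant multiple of $|z|$.

Let $Z$ contain one vector from each pair $\pm z$ of primitive vectors with
$|z|\le\beta/c_1$, and apply Theorem \ref{joint}. Then $\|n\|\sim Q$. Let
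$p,q\in\Z^{k+1}$ be independent with $n\in\Z p+\Z q$. Since $m_1,\dots,m_k,n$ is a
basis of $\Z^{k+1}$, the integer points in the plane of $p$ and $q$ form a
lattice $\Z m(z)+\Z n$ with $z$ primitive.

If $z$ or $-z$ belongs to $Z$, then \eqref{conv2} shows that both $\|p\|$ and
$\|q\|$ are at least $(\sqrt\beta-o(1))Q^{(k-1)/(2k)}$. This is uniform because
$Z$ is finite. Otherwise $c_1|z|>\beta$, and with the notation \eqref{prime},
$$|p\wedge q|\ge|m(z)\wedge n|=Q^{1-1/k}|b'(z)\wedge a'| .$$
By \eqref{large}, $\|p\|\,\|q\|\ge\beta Q^{1-1/k}$ for large $Q$. In both cases
$\|p\|\,\|q\|\ge(\beta-o(1))\|n\|^{1-1/k}$.
\end{proof}

For the supremum norm put $\kappa=(k+1)^{-1/k}$ and
$$a=(1,\dots,1),\qquad b_j=\kappa(e_j-e_{k+1})\quad(j=1,\dots,k),$$
where $e_1,\dots,e_{k+1}$ is the standard basis. The determinant is
$\kappa^k(k+1)=1$. Up to scale, the $b_j$ project along $a$ to the critical
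lattice of the generalized honeycomb used in \cite{A,AG}.

For $z\ne o$ the vector $b(z)/\kappa$ is a non-zero integer vector with
coordinate sum $0$. So the largest and smallest coordinates $b^+,b^-$ of $b(z)$
satisfy $\delta:=b^+-b^-\ge2\kappa$. On the plane of points $t\,b(z)+y\,a$
introduce the coordinates
$$\xi=tb^++y,\qquad\eta=tb^-+y .$$
In these coordinates $h=\max\{|\xi|,|\eta|\}$, and $\Z b(z)+\Z a$ has determinant
$\delta$. Let $P_z$ be the lattice $(\xi,\eta)\in\sqrt\delta\,\Z^2$. Its non-zero
vectors have norm at least $\sqrt{2\kappa}$, so Lemma \ref{lower} gives the lower
bound $2/(k+1)^{1/k}$.

For the Euclidean norm take $a=e_{k+1}$. Let $b_1,\dots,b_k$ be a positively
oriented basis of a lattice in $a^\perp$ with determinant $1$ and minimum
$\gamma_k^{1/2}$. Let $P_z$ be a hexagonal lattice of determinant $|b(z)|$. Its
squared minimum is $\frac2{\sqrt3}|b(z)|\ge\frac2{\sqrt3}\gamma_k^{1/2}$, and
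Lemma \ref{lower} completes the proof.

\begin{thebibliography}{99}

\bibitem{A} I. Aliev, \emph{On a decomposition of integer vectors, II}, Acta
Arith. 102 (2002), 373--391.

\bibitem{AG} I. Aliev, P. M. Gruber, \emph{Best simultaneous Diophantine
approximations under a constraint on the denominator}, arXiv:math/0510164.

\bibitem{AH} I. Aliev, M. Henk, \emph{Successive minima and best simultaneous
Diophantine approximations}, arXiv:math/0503365.

\bibitem{ASS} I. Aliev, A. Schinzel, W. M. Schmidt, \emph{On vectors whose span
contains a given linear subspace}, Monatsh. Math. 144 (2005), 177--191.

\bibitem{Ba} W. Banaszczyk, \emph{Inequalities for convex bodies and polar
reciprocal lattices in $\R^n$, II}, Discrete Comput. Geom. 16 (1996), 305--311.

\bibitem{Be} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam.
Systems 7 (1987), 337--349.

\bibitem{Ch} C. Chabauty, \emph{Sur les minima arithm\'etiques des formes}, Ann.
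Sci. \'Ecole Norm. Sup. (3) 66 (1949), 367--394.

\bibitem{CS} S. Cha{\l}adus, A. Schinzel, \emph{A decomposition of integer
vectors, II}, Pliska Stud. Math. Bulgar. 11 (1991), 15--23.

\bibitem{CH} R. Chen, J. Hu, B. Li, L. Wang, T. Wu, \emph{New sphere packings
from the antipode construction}, preprint, 2025.

\bibitem{CoS} J. H. Conway, N. J. A. Sloane, \emph{The antipode construction for
sphere packings}, Invent. Math. 123 (1996), 309--313.

\bibitem{DR} H. Davenport, C. A. Rogers, \emph{On the critical determinants of
cylinders}, Quart. J. Math. Oxford (2) 1 (1950), 215--218.

\bibitem{EMSS} M. Einsiedler, S. Mozes, N. Shah, U. Shapira,
\emph{Equidistribution of primitive rational points on expanding horospheres},
arXiv:1305.2678.

\bibitem{GL} P. M. Gruber, C. G. Lekkerkerker, \emph{Geometry of Numbers}, 2nd
ed., North-Holland, Amsterdam, 1987.

\bibitem{HM} R. Howe, C. C. Moore, \emph{Asymptotic properties of unitary
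representations}, J. Funct. Anal. 32 (1979), 72--96.

\bibitem{J} W. B. Jurkat, \emph{On successive minima with constraints}, Analysis
1 (1981), 33--44.

\bibitem{KM} D. Kleinbock, G. A. Margulis, \emph{Bounded orbits of
nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. (2) 171
(1996), 141--172.

\bibitem{KR1} D. Kleinbock, A. Rao, \emph{Abundance of Dirichlet-improvable pairs
with respect to arbitrary norms}, arXiv:2107.10298.

\bibitem{KR2} D. Kleinbock, A. Rao, \emph{Weighted uniform Diophantine
approximation of systems of linear forms}, arXiv:2111.07115.

\bibitem{K1} W. Kratz, \emph{Sukzessive Minima mit und ohne Nebenbedingungen},
Monatsh. Math. 91 (1981), 275--289.

\bibitem{K2} W. Kratz, \emph{On optimal constants for best two-dimensional
simultaneous Diophantine approximations}, Monatsh. Math. 128 (1999), 99--110.

\bibitem{M} J. Marklof, \emph{Horospheres and Farey fractions}, arXiv:1003.4613.

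\bibitem{R} C. A. Rogers, \emph{The product of the minima and the determinant of
a set}, Indag. Math. 11 (1949), 71--78.

\bibitem{WX} J. Wang, F. Xue, \emph{The flatness and subspace flatness
conjectures}, arXiv:2612.28987.

\end{thebibliography}

\end{document}
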